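\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ex}{\mathbb E}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A converse to the Arnol'd--Burton criterion]{A converse to the Arnol'd--Burton stability criterion for planar Euler flows under persistent perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which steady planar Euler flows with bounded vorticity are stable under small persistent perturbations that respect the conservation laws. Such a flow is stable if and only if it is a one-point component of its energy level set in the weak closure of its rearrangement class. For flows that are isolated among the steady rearrangements, this is exactly Burton's sufficient condition. The criterion follows from a global result: any two rearrangements in the same component of an energy level set are joined by pseudo-orbits with arbitrarily small errors in $L^p$. We also prove that if Arnol'd's second variation takes both signs, then the flow can be destroyed by a stirring that is arbitrarily small in $W^{1,p}$ and does arbitrarily little work.
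\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{2D Euler equation}
Let $D\subset\mathbb R^2$ be a smooth, bounded, simply-connected domain, and let $\G$ be the inverse of $-\Delta$ with zero Dirichlet data. The vorticity of an ideal fluid in $D$ satisfies
\begin{equation}\label{vor}
\partial_t\omega+\nabla^\perp\G\omega\cdot\nabla\omega=0,\qquad \nabla^\perp=(\partial_2,-\partial_1).
\end{equation}
By Yudovich's theorem \cite{Y,MP}, this equation defines a flow $(S_t)_{t\in\mathbb R}$ on $L^\infty(D)$. The flow preserves the distribution function of $\omega$ and the kinetic energy
\[
E(\omega)=\frac12\int_D\omega\G\omega\,dx .
\]
We write $\|\cdot\|_q$ for the $L^q(D)$ norm and $\|\omega\|_*=(2E(\omega))^{1/2}$ for the energy norm. An exponent $p\in(1,+\infty)$ is fixed throughout, so that $\|\cdot\|_*\le C\|\cdot\|_p$.

Given $\bar\omega\in L^\infty(D)$, let $\R$ be the set of its rearrangements and let $\K$ be the weak closure of $\R$ in $L^2(D)$. \emph{The set $\K$ always carries the weak topology}, which on $\K$ is that of $\|\cdot\|_*$. Put $e=E(\bar\omega)$ and
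\[
\Sigma=\{\omega\in\K\mid E(\omega)=e\},\qquad \Sigma^+=\{\omega\in\K\mid E(\omega)\ge e\}.
\]
Both sets are compact and invariant under $S_t$.

\subsection{Burton's stability criterion}
A function $\omega\in L^\infty(D)$ is a steady solution if and only if
\begin{equation}\label{steady}
\int_D\omega\,\nabla^\perp\chi\cdot\nabla\G\omega\,dx=0,\qquad\forall\,\chi\in C_c^\infty(D).
\end{equation}
Burton \cite{B05} proved that a steady solution $\bar\omega$ is Lyapunov stable in $L^p$ under the condition
\begin{equation}\tag{B}\label{B}
\bar\omega\ \text{ is an isolated local maximizer or minimizer of $E$ on $\R$.}
\end{equation}
This means that $E(\omega)-e$ has a fixed strict sign for all $\omega\in\R\setminus\{\bar\omega\}$ that are $L^p$-close to $\bar\omega$. Wang \cite{W} showed that the theorems of Arnol'd \cite{A1,A2} and of Wolansky and Ghil \cite{WG0,WG} can be read as verifications of \eqref{B}. He also verified \eqref{B} for semistable solutions of $-\Delta\psi=g(\psi)$ with $g$ nondecreasing and of class $C^{1,\alpha}$.

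All of these conditions are sufficient ones. Already Kelvin \cite{K} pointed out that energy considerations settle the cases of a maximum and of a minimum, and leave the case of a ``minimax'' undecided. We decide the remaining cases when the fluid may be disturbed at all times, and not only initially.

\subsection{Persistent perturbations}
Without some restriction, small disturbances would destabilize every flow, simply by accumulating in the conserved quantities. We therefore require these quantities to remain almost constant.

\begin{definition}\label{chain}
A finite or infinite sequence $\omega_0,\omega_1,\dots$ in $L^\infty(D)$ is a \emph{$\delta$-chain} if, for all $k$,
\[
\|\omega_{k+1}-S_1\omega_k\|_p<\delta,\qquad |E(\omega_k)-e|<\delta,\qquad \dist_{L^p}(\omega_k,\R)<\delta .
\]
The chain is \emph{isovortical} if $\omega_k\in\R$ for all $k$.
\end{definition}

Thus a chain is a pseudo-orbit in the sense of Conley \cite{C}: the fluid obeys \eqref{vor} and receives a small kick once per unit of time. The unit is irrelevant, and $S_1$ may be replaced everywhere by $S_\tau$ with any $\tau>0$.

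\begin{definition}
A steady solution $\bar\omega$ is \emph{chain stable} if for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-chain with $\|\omega_0-\bar\omega\|_p<\delta$ satisfies $\|S_t\omega_k-\bar\omega\|_p<\varepsilon$ for all $k$ and all $t\in[0,1]$.
\end{definition}

Exact orbits starting close to $\bar\omega$ are chains, so chain stability implies Lyapunov stability in $L^p$.

\subsection{Main results}
Our first result is a necessary and sufficient condition. It requires no smoothness, monotonicity or nondegeneracy.

\begin{theorem}\label{thm1}
For a steady solution $\bar\omega\in L^\infty(D)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\bar\omega$ is chain stable;
\item[(ii)] $\{\bar\omega\}$ is a connected component of $\Sigma$;
\item[(iii)] either $\bar\omega$ minimizes $E$ on $\K$, or $\{\bar\omega\}$ is a connected component of $\Sigma^+$.
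\end{itemize}
Condition \eqref{B} implies \emph{(i)--(iii)}. It is equivalent to them if $\bar\omega$ is not an $L^p$ limit of other steady solutions in $\R$.
\end{theorem}

\begin{remark}
The flows of \cite{W} are therefore chain stable. In the other direction, a chain stable flow must have the form $\bar\omega=g(\G\bar\omega)$ with $g$ monotone; see \cite{BM} for minimizers and Lemma \ref{peak} for the other case. For nondegeneracy conditions under which smooth steady states are locally unique on their orbits, see \cite{CS}, where the domain is annular.
\end{remark}

Theorem \ref{thm1} comes from a description of everything that chains can reach.

\begin{theorem}\label{thm2}
Let $\bar\omega\in L^\infty(D)$ be arbitrary, and let $\mathcal C$ be the component of $\Sigma$ that contains $\bar\omega$. For $\zeta\in\K$, the following are equivalent:
\begin{itemize}
\item[(i)] $\zeta\in\mathcal C$;
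\item[(ii)] for every $\delta>0$ there is an isovortical $\delta$-chain $\omega_0,\dots,\omega_n$ with $\omega_0=\bar\omega$ and $\|\omega_n-\zeta\|_*<\delta$.
\end{itemize}
If $\zeta\in\mathcal C\cap\R$, one can take $\omega_n=\zeta$.
\end{theorem}

\begin{remark}
Theorem \ref{thm2} is a topological form of the ergodic hypothesis behind the statistical theory of Miller and Robert--Sommeria \cite{Mi,RS}. Once arbitrarily small errors are allowed, the energy and the distribution of vorticity are the only obstructions.

For example, let $D$ be a disc and $\bar\omega\ge0$. By Lemma \ref{peak} and the symmetry theorem in \cite{Se}, every component of $\Sigma^+$ contains the symmetric decreasing rearrangement of $\bar\omega$. Hence $\Sigma$ is connected, and any two rearrangements with the same energy are joined by chains. Note that chains are not required to conserve angular momentum.
\end{remark}

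The kicks in a chain may be rough. Our last result uses perturbations of the transporting velocity that are small in $W^{1,p}$. Consider
\begin{equation}\label{stir}
\partial_t\omega+\nabla^\perp\G(\omega+h)\cdot\nabla\omega=0,
\end{equation}
where $h(t,x)$ is a given bounded function. This stirring preserves $\R$ exactly. For $\chi\in C_c^\infty(D)$, let $\Theta^\chi_s$ be the flow of $\nabla^\perp\chi$, and define Arnol'd's second variation
\[
Q_\chi(\omega)=\frac{d^2}{ds^2}E(\omega\circ\Theta^\chi_{-s})\Big|_{s=0}.
\]
We show in Section \ref{s6} that it exists for every bounded $\omega$.

\begin{theorem}\label{thm3}
Let $\bar\omega\in L^\infty(D)$, and suppose that $Q_{\chi_+}(\bar\omega)>0>Q_{\chi_-}(\bar\omega)$ for some $\chi_\pm\in C_c^\infty(D)$. Then there is $\varepsilon>0$ with the following property. For every $\delta>0$ there are $T>0$ and $h\in L^\infty((0,T)\times D)$ such that the solution of \eqref{stir} with $\omega(0)=\bar\omega$ satisfies
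\begin{equation}\label{adm}
\|h(t)\|_p\le\delta,\qquad |E(\omega(t))-e|<\delta\qquad(0\le t\le T),
\end{equation}
and $\|\omega(T)-\bar\omega\|_*\ge\varepsilon$.
\end{theorem}

\begin{remark}
If $\bar\omega=g(\bar\psi)$ with $\bar\psi=\G\bar\omega$ and $g\in C^1$, then, with $v=\nabla^\perp\chi$,
\[
Q_\chi(\bar\omega)=\|v\cdot\nabla\bar\omega\|_*^2-\int_Dg'(\bar\psi)(v\cdot\nabla\bar\psi)^2dx .
\]
Theorem \ref{thm3} applies whenever this form is indefinite, even if the flow is linearly stable. By contrast, the proof of Lemma \ref{barrier} shows that no stirring satisfying \eqref{adm} with small $\delta$ can destroy a flow that satisfies \eqref{B}.
\end{remark}

\begin{remark}
We do not prove that \eqref{B} is necessary for Lyapunov stability of the unperturbed equation. To our knowledge that question remains open. Our results show that any stability which is not explained by Theorem \ref{thm1}(iii) is lost under arbitrarily small conservative kicks.
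\end{remark}

We now compare these theorems with earlier work. The usual route to instability passes through a growing linear mode; see for instance Lin \cite{L}. It says nothing about linearly stable minimax flows. Closest in spirit is Shnirelman's work \cite{Sh99}, in which parallel flows are steered into one another by small forces. There smallness is measured at the level of the velocity and the vorticity distribution is not preserved, so extremizers and minimax flows are not distinguished.

For a Hamiltonian system on a compact energy surface, the analogue of Theorem \ref{thm2} follows from Poincar\'e recurrence. That argument is unavailable here, because \eqref{vor} has wandering solutions \cite{N} and exhibits inviscid damping \cite{BeM}; see the survey \cite{El}. We replace recurrence by the following property of the unperturbed flow.

\begin{lemma}\label{lem1}
Let $U\subset\Sigma$ be closed, and suppose that $S_T(U)$ lies in the interior of $U$ relative to $\Sigma$ for some $T>0$. Then $U$ is open in $\Sigma$. In other words, the Euler flow has no trapping regions in $\Sigma$ other than unions of components.
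\end{lemma}

Several ideas in the proofs are borrowed. Minimizing the enstrophy over a weakly compact set is due to \v Sver\'ak \cite{Sv}. Lowering it at fixed energy by convex combinations of rearrangements goes back to Shnirelman \cite{Sh93}; see also Dolce and Drivas \cite{DD}. The link between chains and trapping regions is Conley's \cite{C}. The sufficiency part of Theorem \ref{thm1} adapts Burton's argument \cite{B05}. Equations like \eqref{stir} were used in \cite{VCY} to change the energy within $\R$.

Section \ref{s2} collects preliminary facts, and Lemma \ref{lem1} is proved in Section \ref{s3}. Sections \ref{s4}, \ref{s5} and \ref{s6} contain the proofs of Theorems \ref{thm2}, \ref{thm1} and \ref{thm3}, respectively.

\section{Preliminaries}\label{s2}

Set $M=\|\bar\omega\|_\infty$. We begin with the structure of $\K$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] $\K$ is compact and convex, its set of extreme points is $\R$, and it is invariant under area-preserving homeomorphisms of $\bar D$.
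\item[(ii)] If $\omega_n\to\omega$ in $\K$ and $\omega\in\R$, then $\|\omega_n-\omega\|_p\to0$.
\item[(iii)] For every $\eta\in\K$ there is a random element $\rho$ of $\R$ with $\Ex\rho=\eta$.
\item[(iv)] Let $\sigma_n\to\sigma$ uniformly, all being area-preserving homeomorphisms of $\bar D$. Then $f\circ\sigma_n\to f\circ\sigma$ in $L^p$ for every $f\in L^\infty(D)$. Moreover, $\omega_n\circ\sigma_n\to\omega\circ\sigma$ in $\K$ whenever $\omega_n\to\omega$ in $\K$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), see \cite{R67} and \cite[Section 2]{B89}. In (ii) we have $\|\omega_n\|_2\le\|\omega\|_2$, so the convergence is strong in $L^2$, and hence in $L^p$ by boundedness. Part (iii) is Choquet's theorem \cite{Ph}. The first claim in (iv) follows from the density of continuous functions. The second follows by duality, since $\sigma_n^{-1}\to\sigma^{-1}$ uniformly.
\end{proof}

The next lemma covers both \eqref{vor} and \eqref{stir}, and it also holds backward in time.

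\begin{lemma}\label{cont}
Let $h\in L^\infty((0,T)\times D)$ and $\eta\in\K$. Then \eqref{stir} has a unique bounded weak solution with datum $\eta$. It has the form $\omega(t)=\eta\circ\Phi_t^{-1}$, where the particle maps $\Phi_t$ are area-preserving homeomorphisms of $\bar D$, and
\begin{equation}\label{work}
\frac{d}{dt}E(\omega)=\int_D\omega\,\nabla^\perp\G h\cdot\nabla\G\omega\,dx .
\end{equation}
Suppose that $\eta_n\to\eta$ in $\K$, that each $h_n$ is bounded, and that $\nabla\G h_n\to\nabla\G h$ uniformly. Then $\omega_n\to\omega$ in $C([0,T];\K)$ and $\Phi^n\to\Phi$ uniformly.
\end{lemma}

\begin{proof}
The added velocity $\nabla^\perp\G h$ is divergence-free, tangent to $\partial D$ and log-Lipschitz. Yudovich's existence and uniqueness proof \cite{Y,MP} therefore applies unchanged. Testing \eqref{stir} with $\G\omega$ gives \eqref{work}.

The maps $t\mapsto\omega_n(t)$ are uniformly Lipschitz for $\|\cdot\|_*$, so a subsequence converges in $C([0,T];\K)$. Since $\nabla\G:\K\to C(\bar D)$ is continuous, the velocities converge uniformly. The limit thus solves \eqref{stir}, and it equals $\omega$ by uniqueness. The limiting velocity is log-Lipschitz, so Osgood's lemma gives $\Phi^n\to\Phi$.
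\end{proof}

We shall need to realize averages of rearrangements by genuine rearrangements, with control of their mutual distances.

\begin{lemma}\label{mix}
Let $(\rho^0,\dots,\rho^m)$ be a random element of $\R^{m+1}$. Then there are $\varrho^k_n\in\R$ such that, as $n\to+\infty$,
\[
\varrho_n^k\to\Ex\rho^k\ \text{ in }\K,\qquad \|\varrho_n^k-\varrho_n^l\|_p^p\to\Ex\|\rho^k-\rho^l\|_p^p\qquad(0\le k,l\le m).
\]
\end{lemma}

\begin{proof}
The set $\R$ is separable and bounded in $L^p$, and $\K$ is metrizable. By approximation and a diagonal argument, we may assume that the random element takes finitely many values $(\rho_i^0,\dots,\rho_i^m)$, with probabilities $\lambda_i$.

Split $[0,1)$ into intervals $I_i$ of lengths $\lambda_i$. Let $A_i^n$ be the set of $x\in D$ for which the fractional part of $nx_1$ lies in $I_i$. Then $1_{A_i^n}\to\lambda_i$ weakly-$*$. Consequently the functions
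\[
v_n^k=\sum_i1_{A_i^n}\rho_i^k
\]
have the required weak limits and mutual distances. Moreover, $\int_DF(v_n^k)\,dx\to\int_DF(\bar\omega)\,dx$ for every continuous $F$. Hence the decreasing rearrangements satisfy $(v_n^k)^\sharp\to\bar\omega^\sharp$ in $L^p(0,|D|)$.

By \cite{R70}, $v_n^k=(v_n^k)^\sharp\circ\theta_n^k$ for some measure-preserving map $\theta_n^k:D\to(0,|D|)$. Then $\varrho_n^k=\bar\omega^\sharp\circ\theta_n^k$ belongs to $\R$, and $\|\varrho_n^k-v_n^k\|_p\to0$.
\end{proof}

The last lemma says that chains cannot pass from one part of $\Sigma$ to another.

\begin{lemma}\label{barrier}
Let $\Sigma_1\ni\bar\omega$ be open and closed in $\Sigma$, and let $\beta>0$. If $\delta$ is small, then every $\delta$-chain with $\|\omega_0-\bar\omega\|_p<\delta$ satisfies $\dist_*(S_t\omega_k,\Sigma_1)<\beta$ for all $k$ and all $t\in[0,1]$.
\end{lemma}

\begin{proof}
We may assume that $3\beta<\dist_*(\Sigma_1,\Sigma\setminus\Sigma_1)$. Each $S_t\omega_k$ is within $\delta$ of $\R$ in $L^p$, and its energy is within $\delta$ of $e$. By compactness of $\K$, for small $\delta$ it is therefore within $\beta$ of $\Sigma$ in $\|\cdot\|_*$. The curves $t\mapsto S_t\omega_k$ are continuous, and the kicks have energy norm at most $C\delta<\beta$. Thus the chain cannot leave the $\beta$-neighborhood of $\Sigma_1$.
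\end{proof}

We also recall that a component of a compact metric space has a neighborhood base consisting of sets that are both open and closed.

\section{Proof of Lemma \ref{lem1}}\label{s3}

\begin{proof}[Proof of Lemma \ref{lem1}]
Suppose that the boundary $\partial U$ of $U$ in $\Sigma$ is not empty. It is compact and $\|\cdot\|_2$ is lower semicontinuous, so some $\omega_*\in\partial U$ minimizes $\|\cdot\|_2$ on $\partial U$. We will construct a path in $\Sigma$ that crosses $\partial U$ and along which the $L^2$ norm is smaller than $\|\omega_*\|_2$.

{\bf Step 1.} Let $\gamma(t)=S_t\omega_*$ for $|t|\le T$. By hypothesis, $\gamma(T)$ is interior to $U$. Also $\gamma(-T)\notin U$, since otherwise $\omega_*$ would be interior to $U$. In particular $\gamma$ is not constant, so by uniqueness no $\gamma(t)$ is steady. Note that $\|\gamma(t)\|_2=\|\omega_*\|_2$, and that $\gamma$ is continuous in $L^2$.

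{\bf Step 2.} Write $\psi_t=\G\gamma(t)$. For each $t_0$, condition \eqref{steady} fails for $\gamma(t_0)$ and some $\chi$. Hence the function
\[
s\mapsto\int_D\psi_{t_0}\,\big(\gamma(t_0)\circ\Theta^\chi_{-s}\big)\,dx=\int_D\gamma(t_0)\,\big(\psi_{t_0}\circ\Theta^\chi_s\big)\,dx
\]
has a nonzero derivative at $s=0$. We obtain area-preserving diffeomorphisms $\sigma^\pm$ such that
\[
\pm\int_D\psi_t\,\big(\gamma(t)\circ\sigma^\pm-\gamma(t)\big)\,dx>0
\]
for $t=t_0$, and therefore for $t$ near $t_0$.

Cover $[-T,T]$ by finitely many such neighborhoods, and take a subordinate partition of unity $\{\varphi_i\}$. The paths
\[
\eta_\pm(t)=\sum_i\varphi_i(t)\,\gamma(t)\circ\sigma_i^\pm
\]
lie in $\K$, are continuous in $L^2$, and satisfy $\|\eta_\pm(t)\|_2\le\|\omega_*\|_2$. Moreover,
\[
a_\pm(t):=\int_D\psi_t\,(\eta_\pm(t)-\gamma(t))\,dx
\]
satisfy $\pm a_\pm(t)\ge c$ for some $c>0$.

{\bf Step 3.} For $\theta\in[0,1]$ and $\epsilon\in(0,1)$, let
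\[
d(t,\theta)=\theta\eta_+(t)+(1-\theta)\eta_-(t)-\gamma(t).
\]
Then $\gamma(t)+\epsilon d(t,\theta)\in\K$, and
\[
\frac{E(\gamma+\epsilon d)-e}{\epsilon}=\theta a_+(t)+(1-\theta)a_-(t)+\epsilon E(d).
\]
If $\epsilon$ is small, the right side is strictly increasing in $\theta$, negative at $\theta=0$ and positive at $\theta=1$, for every $t$. Its unique zero $\theta_\epsilon(t)\in(0,1)$ is continuous in $t$. Thus
\[
\gamma_\epsilon(t)=\gamma(t)+\epsilon\, d(t,\theta_\epsilon(t))
\]
is a path in $\Sigma$, and $\gamma_\epsilon\to\gamma$ uniformly as $\epsilon\to0$.

Each $\gamma_\epsilon(t)$ is a convex combination, with positive weights, of the three distinct functions $\gamma(t)$, $\eta_+(t)$, $\eta_-(t)$. By strict convexity, $\|\gamma_\epsilon(t)\|_2<\|\omega_*\|_2$ for all $t$. On the other hand, for small $\epsilon$ the path $\gamma_\epsilon$ starts outside $U$ and ends inside $U$, so it meets $\partial U$. This contradicts the choice of $\omega_*$.
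\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s4}

Fix $\delta>0$. Let $\A$ be the set of all terms of isovortical $\delta$-chains starting at $\bar\omega$, and let $\B$ be the closure of $\A$ in $\K$. We will show that $\B\cap\Sigma$ satisfies the hypothesis of Lemma \ref{lem1}. The difficulty is that the kicks are small in the strong topology, whereas we need a neighborhood in the weak one.

It is convenient to describe kicks in Lagrangian labels. Write $\Phi[\omega]$ for the time-one particle map of the Euler solution with datum $\omega$, so that $S_1\omega=\omega\circ\Phi[\omega]^{-1}$. A \emph{program} is a tuple $(\varrho^0,\dots,\varrho^m)\in\K^{m+1}$. Its \emph{states} $\omega_k$ are defined by
\begin{equation}\label{prog}
X_0=\mathrm{id},\qquad \omega_k=\varrho^k\circ X_k^{-1},\qquad X_{k+1}=\Phi[\omega_k]\circ X_k .
\end{equation}
Since $S_1\omega_k=\varrho^k\circ X_{k+1}^{-1}$, we have
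\begin{equation}\label{kick}
\|\omega_{k+1}-S_1\omega_k\|_p=\|\varrho^{k+1}-\varrho^k\|_p .
\end{equation}
By Lemmas \ref{basic}(iv) and \ref{cont}, the states depend continuously on the program.

\begin{lemma}\label{real}
Let $(\rho^0,\dots,\rho^m)$ be a random element of $\R^{m+1}$ such that $\rho^0$ is a fixed element of $\A$ and $\Ex\|\rho^{k+1}-\rho^k\|_p^p<\delta^p$ for all $k$. Suppose that all states of the program $(\Ex\rho^0,\dots,\Ex\rho^m)$ satisfy $|E-e|<\delta$. Then its last state belongs to $\B$.
\end{lemma}

\begin{proof}
Take $\varrho_n^k$ from Lemma \ref{mix}. By Lemma \ref{basic}(ii), $\varrho_n^0\to\rho^0$ in $L^p$, so we may replace $\varrho_n^0$ by $\rho^0$. The states of $(\varrho_n^0,\dots,\varrho_n^m)$ lie in $\R$ and converge in $\K$ to those of the averaged program. By \eqref{kick}, for large $n$ they form a $\delta$-chain starting at $\rho^0\in\A$. Hence they all belong to $\A$.
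\end{proof}

\begin{lemma}\label{interior}
Let $N$ be an integer with $(2M)^p|D|/N<\delta^p$, and let $m=2N+1$. For every $\eta\in\B\cap\Sigma$, the set $\B$ contains a neighborhood of $S_m\eta$ in $\K$.
\end{lemma}

\begin{proof}
Let $\bar X_k$ be the particle map at time $k$ of the solution $S_t\eta$. Fix a random element $\rho$ of $\R$ with $\Ex\rho=\eta$. Let $\zeta\in\K$ be close to $S_m\eta$.

{\bf Step 1}: \emph{a program that ends at $\zeta$.} Put
\[
\zeta^{N+1+j}=\Big(1-\frac jN\Big)S_m\eta+\frac jN\,\zeta,\qquad 0\le j\le N .
\]
Set $Y_m=\mathrm{id}$ and $\omega_m=\zeta$. For $k=m-1,\dots,N+1$, define recursively
\[
\omega_k=S_{-1}\big(\zeta^k\circ Y_{k+1}^{-1}\big),\qquad Y_k=\Phi[\omega_k]^{-1}\circ Y_{k+1}.
\]
Then $\omega_k=\zeta^k\circ Y_k^{-1}$. These objects depend continuously on $\zeta$. For $\zeta=S_m\eta$ they reduce to $\omega_k=S_k\eta$ and $Y_k=\bar X_k\circ\bar X_m^{-1}$.

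Let $\sigma=Y_{N+1}^{-1}\circ\bar X_{N+1}$ and $\pi=\bar X_m^{-1}\circ\sigma$. Then $\pi\to\mathrm{id}$ uniformly as $\zeta\to S_m\eta$. Consider the program
\begin{equation}\label{target}
\varrho^j=\eta,\qquad \varrho^{N+1+j}=\zeta^{N+1+j}\circ\sigma=\Big(1-\frac jN\Big)\eta\circ\pi+\frac jN\,\zeta\circ\sigma\qquad(0\le j\le N).
\end{equation}
In \eqref{prog} we have $X_k=\bar X_k$ for $k\le N+1$, and by induction $X_k=Y_k\circ\sigma$ for $k\ge N+1$. The states of \eqref{target} are therefore
\[
\eta,\ S_1\eta,\ \dots,\ S_N\eta,\ \omega_{N+1},\ \dots,\ \omega_m=\zeta .
\]
From now on, let $\zeta$ be so close to $S_m\eta$ that all these states satisfy $|E-e|<\delta$, and that
\begin{equation}\label{middle}
\Ex\|\rho\circ\pi-\rho\|_p^p<\delta^p .
\end{equation}
The second condition can be met by Lemma \ref{basic}(iv) and dominated convergence, because $\rho$ was chosen before $\zeta$.

{\bf Step 2}: \emph{realization by small kicks.} Let $\rho'$ be a random element of $\R$ with $\Ex\rho'=\zeta\circ\sigma$. Let $J$ be uniformly distributed on $\{1,\dots,N\}$ and independent of $(\rho,\rho')$. For $\omega\in\A$ and $0\le j\le N$, define
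\[
\rho^j=\begin{cases}\omega,&j<J,\\ \rho,&j\ge J,\end{cases}
\qquad\qquad
\rho^{N+1+j}=\begin{cases}\rho\circ\pi,&j<J,\\ \rho',&j\ge J.\end{cases}
\]
Then $\rho^0=\omega$. For $k\ne N$, the event $\rho^{k+1}\ne\rho^k$ has probability at most $1/N$, so
\[
\Ex\|\rho^{k+1}-\rho^k\|_p^p\le(2M)^p|D|/N<\delta^p .
\]
For $k=N$, the required bound is \eqref{middle}.

The averaged program agrees with \eqref{target}, except that
\[
\Ex\rho^j=\Big(1-\frac jN\Big)\omega+\frac jN\,\eta\qquad(0\le j\le N).
\]
Let $\omega\in\A$ tend to $\eta$ in $\K$. The averaged program then tends to \eqref{target}, so Lemma \ref{real} eventually applies. The last states belong to $\B$ and tend to $\zeta$. Hence $\zeta\in\B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{interior}, the closed set $U=\B\cap\Sigma$ satisfies the hypothesis of Lemma \ref{lem1} with $T=m$. It is therefore open and closed in $\Sigma$. Since it contains $\bar\omega$, it contains $\mathcal C$. Thus (i) implies (ii).

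If $\zeta\in\mathcal C\cap\R$, then $S_{-1}\zeta\in\mathcal C\subset\B$. Choose $\omega\in\A$ tending to $S_{-1}\zeta$ in $\K$. By Lemmas \ref{cont} and \ref{basic}(ii), $S_1\omega\to\zeta$ in $L^p$. One more kick then reaches $\zeta$ exactly.

Conversely, suppose that (ii) holds. By Lemma \ref{barrier}, $\zeta$ belongs to every open and closed subset of $\Sigma$ that contains $\bar\omega$. Hence $\zeta\in\mathcal C$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s5}

We first relate the components of $\Sigma$ to those of $\Sigma^+$.

\begin{lemma}\label{peak}
Suppose that $e>\min_\K E$.
\begin{itemize}
\item[(i)] There is a continuous retraction $\Pi:\Sigma^+\to\Sigma$ whose fibers are segments, and $\Pi^{-1}(\bar\omega)=\{\bar\omega\}$. In particular, the components of $\Sigma$ and of $\Sigma^+$ correspond bijectively.
\item[(ii)] Every component of $\Sigma^+$ contains a steady solution $\eta\in\R$ such that $\eta=g(\G\eta)$ with $g$ nondecreasing.
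\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega_{\min}$ be the minimizer of the strictly convex function $E$ on $\K$. For $\eta\in\Sigma^+$, the energy increases strictly along the segment from $\omega_{\min}$ to $\eta$. This segment therefore meets $\Sigma$ at exactly one point $\Pi(\eta)$, which depends continuously on $\eta$. Since $\bar\omega$ is an extreme point of $\K$, the equality $\Pi(\eta)=\bar\omega$ forces $\eta=\bar\omega$. This proves (i).

For (ii), let $\eta$ maximize $E$ on the given component, and let $\eta'\in\K\setminus\{\eta\}$. We have
\[
E(\eta+s(\eta'-\eta))=E(\eta)+s\int_D(\eta'-\eta)\G\eta\,dx+s^2E(\eta'-\eta).
\]
If the integral were nonnegative, the segment from $\eta$ to $\eta'$ would lie in the same component and would contain points of higher energy. So $\eta$ is the unique maximizer on $\K$ of the linear functional $\eta'\mapsto\int_D\eta'\G\eta\,dx$.

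It follows that $\eta$ is an extreme point, so $\eta\in\R$. By \cite[Theorem 5]{B87}, a unique maximizer of this kind is a nondecreasing function of $\G\eta$. Finally, taking $\eta'=\eta\circ\Theta^\chi_{-s}$ and differentiating at $s=0$ gives \eqref{steady}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If (ii) fails, the component $\mathcal C$ contains some $\zeta\neq\bar\omega$. By Theorem \ref{thm2}, for every $\delta$ there are $\delta$-chains from $\bar\omega$ that come arbitrarily close to $\zeta$ in the energy norm. Hence (i) fails.

Assume (ii), and let $\varepsilon>0$. By Lemma \ref{basic}(ii), there is $\beta>0$ such that
\[
\eta\in\K,\quad\|\eta-\bar\omega\|_*<3\beta\quad\Longrightarrow\quad\|\eta-\bar\omega\|_p<\varepsilon/2 .
\]
Choose an open and closed set $\Sigma_1\ni\bar\omega$ of $\Sigma$ within distance $\beta$ of $\bar\omega$. For small $\delta$, Lemma \ref{barrier} gives $\|S_t\omega_k-\bar\omega\|_*<2\beta$. Pick $\eta\in\R$ with $\|S_t\omega_k-\eta\|_p<\delta$. If $\delta$ is small, then $\|\eta-\bar\omega\|_*<3\beta$, and so $\|S_t\omega_k-\bar\omega\|_p<\varepsilon$. This proves (i).

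If $\bar\omega$ minimizes $E$ on $\K$, then $\Sigma=\{\bar\omega\}$, and both (ii) and (iii) hold. Otherwise (ii) and (iii) are equivalent by Lemma \ref{peak}(i).

Now assume \eqref{B}. By Lemma \ref{basic}(ii) and the density of $\R$ in $\K$, the point $\bar\omega$ is a local extremizer of $E$ on $\K$. A local minimizer is global by convexity. In the case of a maximizer, every $\eta\in\Sigma^+$ near $\bar\omega$ is also a local maximizer on $\K$. By strict convexity it is an extreme point, so $\eta\in\R$, and \eqref{B} gives $\eta=\bar\omega$. In both cases (iii) holds.

Finally, assume that (iii) holds and \eqref{B} fails. Then $\bar\omega$ does not minimize $E$ on $\K$, and there are $\eta_n\in\Sigma^+\setminus\{\bar\omega\}$ with $\eta_n\to\bar\omega$. Their components in $\Sigma^+$ do not contain $\bar\omega$. They shrink to $\bar\omega$, because $\bar\omega$ has arbitrarily small open and closed neighborhoods in $\Sigma^+$. By Lemma \ref{peak}(ii), each of them contains a steady solution in $\R$. These solutions converge to $\bar\omega$ in $L^p$ by Lemma \ref{basic}(ii).
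\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s6}

We use two controls at the same time. A smooth one keeps the energy close to $e$. A second one, supported in a small moving disc, mixes the fluid in that disc for all time.

Let $G$ be the Green function of $D$. For $\chi\in C_c^\infty(D)$ and $v=\nabla^\perp\chi$, put
\[
k(x,y)=v(x)\cdot\nabla_xG(x,y)+v(y)\cdot\nabla_yG(x,y).
\]
Since $v$ has compact support, $k$ is the sum of
\[
-\frac{(v(x)-v(y))\cdot(x-y)}{2\pi|x-y|^2}
\]
and a smooth function on $\bar D\times\bar D$. Hence $|k|\le C$ and $|\nabla k|\le C/|x-y|$. For $\omega\in\K$ and a continuous vector field $w$, define
\begin{align*}
J_\chi(\omega)&=\int_D\omega\,v\cdot\nabla\G\omega\,dx=\frac12\iint k(x,y)\,\omega(x)\omega(y)\,dxdy,\\
B_\chi(w,\omega)&=\frac12\iint\big(w(x)\cdot\nabla_xk+w(y)\cdot\nabla_yk\big)\,\omega(x)\omega(y)\,dxdy .
\end{align*}
The kernels are integrable, so $J_\chi$ and $B_\chi$ are continuous on $\K$ and on $C(\bar D)\times\K$, respectively. If $\omega(t)$ is transported by the area-preserving flow of $w(t)$, then differentiation in Lagrangian variables gives
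\begin{equation}\label{dJ}
\frac{d}{dt}J_\chi(\omega(t))=B_\chi(w(t),\omega(t)).
\end{equation}
In particular, $Q_\chi(\omega)=B_\chi(v,\omega)$ exists and is continuous on $\K$. We can therefore fix $\varepsilon>0$ such that
\[
Q_{\chi_+}>0>Q_{\chi_-}\quad\text{on}\quad\mathcal V=\{\eta\in\K\mid\|\eta-\bar\omega\|_*\le\varepsilon\}.
\]

\begin{lemma}\label{reg}
For every $a>0$ there are $\kappa,\beta,\tau_0>0$ with the following property. For each $\eta\in\mathcal V$ and each sign $\pm$, there are $c\in\{a,-a\}$ and $\tau\in[\tau_0,1]$ such that the solution of \eqref{stir} with datum $\eta$ and
\[
h=-c\Delta\chi_\pm+h',\qquad h'\text{ bounded},\quad\|\nabla\G h'\|_\infty\le\beta,
\]
satisfies $\pm\big(E(\omega(\tau))-E(\eta)\big)\ge\kappa$.
\end{lemma}

\begin{proof}
We treat the sign $+$ and write $\chi=\chi_+$; the other sign is analogous. First take $h'=0$. By \eqref{work} and \eqref{dJ},
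\[
\frac{dE}{dt}\Big|_{t=0}=cJ_\chi(\eta),\qquad
\frac{d^2E}{dt^2}\Big|_{t=0}=cB_\chi(\nabla^\perp\G\eta,\eta)+c^2Q_\chi(\eta).
\]
If $J_\chi(\eta)\ne0$, choose the sign of $c$ so that the first derivative is positive. Otherwise choose it so that $cB_\chi(\nabla^\perp\G\eta,\eta)\ge0$; then the second derivative is positive. In either case $E(\omega(\tau))>E(\eta)$ for some $\tau\in(0,1]$.

By Lemma \ref{cont}, the same $c$ and $\tau$ give a uniformly positive gain for all data near $\eta$ and all $h'$ with $\|\nabla\G h'\|_\infty$ small. A finite cover of the compact set $\mathcal V$ completes the proof.
\end{proof}

The next lemma constructs the second control. Write $d(x)=\dist(x,\partial D)$.

\begin{lemma}\label{capture}
There are $C,r_0>0$ such that the following holds. Let $0<r<r_0$, $|c|\le1$, $\chi\in\{\chi_+,\chi_-\}$, $\eta\in\K$ and $d(z_0)\ge3r$. Then there are a bounded function $h'$ on $(0,1)\times D$ and a curve $z(t)$, with $z(0)=z_0$ and $d(z(t))\ge3r$, such that
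\begin{equation}\label{small}
\|h'(t)\|_p\le Cr^{2/p}|\log r|,\qquad\|\nabla\G h'(t)\|_\infty\le Cr|\log r| .
\end{equation}
Moreover, for the solution of \eqref{stir} with datum $\eta$ and $h=-c\Delta\chi+h'$, the transporting velocity at the point $z(t)+y$ is
\begin{equation}\label{swirl}
\dot z(t)+\frac{|y|^2}{r^2}(y_2,-y_1),\qquad |y|<r .
\end{equation}
\end{lemma}

\begin{proof}
We first build the control from a given path $\tilde\omega\in C([0,1];\K)$. Put $\Psi=\G\tilde\omega+c\chi$. Then $\Delta\Psi$ is bounded and $\nabla\Psi$ is log-Lipschitz, with constants independent of $\tilde\omega$ and $c$. Since $\nabla^\perp\Psi$ is tangent to $\partial D$, we have
\[
|\nabla^\perp\Psi\cdot\nabla d|\le C_1r|\log r|\qquad\text{where }d=3r .
\]
Choose a smooth vector field $b$, with $|b|\le2C_1r|\log r|$, that equals $2C_1r|\log r|\,\nabla d$ where $d=3r$. Let $z$ solve
\[
\dot z=\nabla^\perp\Psi(t,z)+b(z),\qquad z(0)=z_0 .
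\]
Then $d(z(t))\ge3r$ for all $t$.

Fix $\vartheta\in C_c^\infty(B_2)$ with $\vartheta=1$ on $B_1$. With $y=x-z(t)$, define
\[
\ell=\Psi(z)+\nabla\Psi(z)\cdot y+b_1(z)y_2-b_2(z)y_1+\frac{|y|^4}{4r^2}-\Psi(x),\qquad h'=-\Delta\big(\vartheta(y/r)\,\ell\big).
\]
For $|y|\le2r$ we have
\[
|\ell|\le Cr^2|\log r|,\qquad|\nabla\ell|\le Cr|\log r|,\qquad|\Delta\ell|\le C .
\]
Thus $|h'|\le C|\log r|$. Since $h'$ is supported in $B_{2r}(z)\subset D$ and $\G h'=\vartheta(y/r)\ell$, we obtain \eqref{small}. The velocity $w=\nabla^\perp(\Psi+\G h')$ equals \eqref{swirl} for $|y|<r$.

Let $\omega$ be the transport of $\eta$ by $w$. Since $w$ is bounded independently of $\tilde\omega$, the path $\omega$ is $L$-Lipschitz for $\|\cdot\|_*$, with a fixed $L$. The $L$-Lipschitz paths in $\K$ form a compact convex set. The map $\tilde\omega\mapsto\omega$ is continuous on this set. Indeed, convergence of $\tilde\omega$ gives uniform convergence of $\nabla\Psi$, then of $z$ and $w$, and then of the particle maps by Osgood's lemma. Schauder's theorem yields a fixed point, which is the required solution.
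\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $\delta>0$, and call a solution of \eqref{stir} \emph{admissible} if it satisfies \eqref{adm}. Let $\B$ now denote the closure in $\K$ of the set of values of admissible solutions that start at $\bar\omega$. Suppose that the conclusion fails for this $\delta$. Then $\B\subset\mathcal V$.

An admissible solution that starts in $\B$ remains in $\B$. To see this, approximate its datum by reachable points and use the same $h$. By Lemma \ref{cont}, the resulting solutions converge, and they are eventually admissible because the energy constraint is strict.

{\bf Step 1}: \emph{a state of least enstrophy.} Let $\omega_*$ minimize $\|\cdot\|_2$ on the nonempty compact set $\B\cap\Sigma$. Since $Q_{\chi_+}(\omega_*)>0$, the function $\omega_*$ is not constant.

We claim that for every small $r$ there is $z_0$, with $d(z_0)>3r$, such that $\omega_*$ is not radial about $z_0$ in $B_r(z_0)$. Otherwise $(x-z)^\perp\cdot\nabla\omega_*=0$ in $B_r(z)$, in the sense of distributions, for every $z$ with $d(z)>3r$. Subtracting these identities for nearby centers gives $\nabla\omega_*=0$ in the connected set $\{d>3r\}$. For small $r$ this is impossible.

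{\bf Step 2}: \emph{an admissible solution for all time.} Choose $a\in(0,1]$ small, and take $\kappa,\beta,\tau_0$ from Lemma \ref{reg}. Then choose $r$ small, and take $z_0$ from Step 1. By \eqref{small} and \eqref{work}, we can arrange that every control in Lemma \ref{capture} with $|c|=a$ satisfies
\[
\|\nabla\G h'\|_\infty\le\beta,\qquad\|h\|_p\le\delta,\qquad\Big|\frac{dE}{dt}\Big|\le\frac\delta3 .
\]

Starting from $\omega_*$ and $z_0$, we proceed in stages. If the current energy is at most $e$, take $c$ and $\tau$ from Lemma \ref{reg} with the sign $+$; otherwise use the sign $-$. Then apply Lemma \ref{capture} for the time $\tau$, starting from the current vorticity and the current center.

By induction, $|E-e|\le\delta/3$ at the end of each stage, and $|E-e|\le2\delta/3$ throughout. The solution is thus admissible, so it stays in $\B\subset\mathcal V$ and the next stage is defined. Each stage lasts at least $\tau_0$, so the solution exists for all $t\ge0$.

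The energy cannot remain strictly on one side of $e$ forever, because every stage would then change it by at least $\kappa$ in the same direction. Hence there are times $t_n\to+\infty$ with $E(\omega(t_n))=e$.

{\bf Step 3}: \emph{loss of enstrophy.} Along a subsequence, $z(t_n)$ converges and $\omega(t_n)\to\omega_\infty$ in $\K$, with $\omega_\infty\in\B\cap\Sigma$. Expand
\[
\omega_*(z_0+y)=\sum_{j\in\mathbb Z}f_j(|y|)e^{ij\theta},\qquad|y|<r,
\]
where $\theta$ is the polar angle of $y$. By \eqref{swirl},
\[
\omega(t,z(t)+y)=\sum_{j\in\mathbb Z}f_j(|y|)\,e^{ij(\theta+t|y|^2/r^2)} .
\]
By the Riemann--Lebesgue lemma, this converges weakly in $L^2(B_r)$ to $f_0$ as $t\to+\infty$. The convergence is not strong along any sequence of times, because the norm is constant and $f_j\neq0$ for some $j\ne0$.

Consequently $\omega(t_n)$ does not converge strongly in $L^2(D)$. Since $\|\omega(t_n)\|_2=\|\omega_*\|_2$, we conclude that $\|\omega_\infty\|_2<\|\omega_*\|_2$. This contradicts the choice of $\omega_*$.
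\end{proof}

\end{document}
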